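\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{abstract}
We prove a density theorem of Beurling--Landau type for the
phase-retrieval of complex-valued functions. In the shift-invariant
space generated by $e^{-\gamma x^2}+\mu e^{-\gamma (x-1/2)^2}$, where
$\mu\notin\bR$ and $|\mu|\neq1$, the phaseless samples on any separated
set with $D^-(\Lambda)>4$ determine every function up to a unimodular
constant. On every separated set with $D^+(\Lambda)<4$ uniqueness
fails, even for Schwartz functions. No generator with mild decay has a
threshold smaller than four.
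\end{abstract}

\title[The Critical Density for Complex Phase-Retrieval]{The Critical
Density for Complex Phase-Retrieval in Shift-Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A12, 94A20, 42C15}
\keywords{Phase-retrieval, shift-invariant space, Gaussian, Beurling
density, Wiener--Hopf factorization}
\maketitle

How many samples does it cost to lose the phase? In dimension $M$ one
needs $2M-1$ phaseless measurements to determine all real vectors
\cite{BCE06}, and $4M-\cO(\log M)$ to determine all complex vectors
\cite{HMW13}. For spaces of functions the number of measurements is
replaced by the density of the sampling set, and one expects that
phase-retrieval requires twice the Nyquist rate in the real case and
four times the Nyquist rate in the complex case.

The standard setting for this question is the shift-invariant space
$$
V^p(g)=\Big\{f=\sum_{k\in\bZ}a_k\,g(\cdot-k): a\in\ell^p(\bZ)\Big\},
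$$
whose Nyquist rate is one. The lower and upper Beurling densities of
$\Lambda\subseteq\bR$ are
$$
D^-(\Lambda)=\lim_{r\to\infty}\inf_{x}\frac{\#\Lambda\cap[x,x+r]}{r},
\qquad
D^+(\Lambda)=\lim_{r\to\infty}\sup_{x}\frac{\#\Lambda\cap[x,x+r]}{r}.
$$
We say that $\Lambda$ \emph{permits phase-retrieval} in $V^p(g)$ if any
two functions $f,h\in V^p(g)$ with $|f|=|h|$ on $\Lambda$ differ by a
constant factor of modulus one.

For real-valued functions the factor two was confirmed by Thakur
\cite{Thak11} for the Paley--Wiener space and by Gr\"ochenig
\cite{Gro20} for the Gaussian generator $\phi(x)=e^{-\gamma x^2}$; see
also \cite{Rom21}. For complex-valued functions both models break down.
As shown in \cite{Gro20}, even the full modulus of $f\in V^\infty(\phi)$
leaves a large family of solutions.

We will show that a second Gaussian in the generator, however small,
removes all these ambiguities and leads to a sharp density theorem with
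the factor four.

\begin{tm}\label{main}
Let $g=\phi+\mu\,\phi(\cdot-\frac12)$ with $\mu\in\bC\setminus\bR$ and
$|\mu|\neq1$, and let $\Lambda\subseteq\bR$ be separated.

(a) If $D^-(\Lambda)>4$, then $\Lambda$ permits phase-retrieval in the
complex space $V^\infty(g)$.

(b) If $D^+(\Lambda)<4$, then there are $f,h\in V^\infty(g)$, with
coefficients of size $\cO(e^{-\epsilon k^2})$ for some $\epsilon>0$, such
that $|f|=|h|$ on $\Lambda$ but not on $\bR$.
\end{tm}

The constant cannot be lowered by another choice of the generator.

\begin{tm}\label{univ}
Let $g:\bR\to\bC$ be continuous with $|g(x)|\le C(1+|x|)^{-3}$, and
assume that $a\mapsto\sum a_kg(\cdot-k)$ is injective on $\ell^\infty(\bZ)$.

(a) No set with an integer period and with density less than $4$
permits phase-retrieval in $V^\infty(g)$.

(b) Suppose that all separated sets of sufficiently large lower density
permit phase-retrieval in $V^\infty(g)$. Then for every $d<4$ there is a
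separated set with $D^-(\Lambda)>d$ on which phase-retrieval fails even
in $V^2(g)$.
\end{tm}

Some comments will put these results in context.

(i) The elements of $V^\infty(g)$ in Theorem~\ref{main} are the functions
$f_0+\mu f_0(\cdot-\frac12)$ with $f_0\in V^\infty(\phi)$. Thus the
theorem gives the exact rate at which a complex signal in the Gaussian
space is determined by a single interference pattern of the signal with
a shifted copy of itself.

(ii) Earlier sampling results for complex-valued functions use several
channels or special sampling sets, or they exclude some signals. For
bandlimited functions, structured measurements at four times the Nyquist
rate determine generic signals \cite{PYB14}, and two suitable channels,
sampled on a lattice at twice the Nyquist rate, determine all signals
\cite{Wel23,LNWZ26}. Recovery up to conjugation from several channels is
treated in \cite{LLW21,CC24}, and random samples of causal signals in
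\cite{LS19}. For the short-time Fourier transform, a separated set that
permits phase-retrieval with one window was constructed in
\cite{DGLT26}. With four or more suitable windows, every separated set
of lower density greater than two works, and this is sharp for
rectangular lattices \cite{SZ26}. We are not aware of an earlier space
in which density alone decides whether the samples $|f(\lambda)|$
determine all complex-valued functions.

(iii) The hard part is Theorem~\ref{main}(b). In the real case one
splits $\Lambda$ into two halves and finds a function vanishing on each
half. This linear argument stops at density two. The topological
obstruction of \cite{HMW13} yields the factor four for periodic problems,
but it gives no control of the solutions as the period tends to
infinity. To treat every set, and signals of finite energy, we solve an
infinite system of bilinear equations directly.

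(iv) If one asks for local stability, then $D^-$ alone describes both
directions: $D^-(\Lambda)>4$ is sufficient and $D^-(\Lambda)\geq4$ is
necessary (Corollary~\ref{stable}).

The two parts of Theorem~\ref{main} are proved in Sections~\ref{above}
and~\ref{below}. Section~\ref{other} contains the proof of
Theorem~\ref{univ} and the discussion of stability. A lemma on the
perturbation of factorizations, which is needed in Section~\ref{below},
is proved in Section~\ref{cornerproof}.

\section{Phase-Retrieval above Density Four}\label{above}

Set $q=e^{-\gamma}$ and $b=\mu q^{1/4}$. For a holomorphic function $Y$
on $\bC^*=\bC\setminus\{0\}$ we write $Y_n$ for its Laurent coefficients,
$Y^*(w)=\overline{Y(\bar w)}$, and $\cM(r,Y)=\max_{|w|=r}|Y(w)|$.
Suppose that $Y\not\equiv0$ has $n(t)$ zeros in $1<|w|\le e^t$.
Jensen's formula for an annulus shows that
\begin{equation}\label{jensen}
\liminf_{t\to\infty}\frac{\log\cM(e^t,Y)}{t^2}\geq
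\frac12\liminf_{t\to\infty}\frac{n(t)}{t}\,.
\end{equation}
The first two steps follow \cite{GRS18,Gro20}.

\vspace{3mm}
\noindent\textbf{Step 1.} \emph{Laurent series.}
To $f=\sum a_kg(\cdot-k)\in V^\infty(g)$ we associate
$F(w)=\sum_k a_kq^{k^2}w^k$. Completing the square, we find
\begin{equation}\label{growth}
\cM(e^t,F)\le C\|a\|_\infty\,e^{t^2/(4\gamma)} .
\end{equation}
In the variables $z=e^{\gamma x}$ and $w=z^2$ we have
$f(x)=e^{-\gamma x^2}\big(F(w)+bzF(qw)\big)$. If $H$ is associated to
$h\in V^\infty(g)$, it follows that
\begin{equation}\label{prod}
\begin{split}
e^{2\gamma x^2}f(x)\overline{h(x)}
&=(FH^*)(w)+|b|^2w\,(FH^*)(qw)\\
&\qquad+z\big(bF(qw)H^*(w)+\bar bF(w)H^*(qw)\big).
\end{split}
\end{equation}

\vspace{3mm}
\noindent\textbf{Step 2.} \emph{The samples determine the modulus.}
Assume that $D^-(\Lambda)>4$ and $|f|=|h|$ on $\Lambda$. By
\eqref{prod}, $e^{2\gamma x^2}(|f(x)|^2-|h(x)|^2)=Q(z)$, where
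\begin{equation}\label{Q}
Q(z)=A(z^2)+|b|^2z^2A(qz^2)+zB(z^2).
\end{equation}
Here $A=FF^*-HH^*$ and $B=P+P^*-\tilde P-\tilde P^*$, with
$$
P(w)=bF(qw)F^*(w),\qquad \tilde P(w)=bH(qw)H^*(w).
$$
By \eqref{growth}, $\log\cM(e^t,Q)\le2t^2/\gamma+\cO(t)$ as
$t\to\infty$. On the other hand $Q$ vanishes at the points
$e^{\gamma\lambda}$, $\lambda\in\Lambda$, so that
$\liminf n(t)/t>4/\gamma$. Thus \eqref{jensen} forces $Q\equiv0$.

\vspace{3mm}
\noindent\textbf{Step 3.} \emph{The modulus determines the function.}
The point is that $F$ has too few zeros to be the denominator of an
elliptic function on $\bC^*/q^{\bZ}$. Related periodicity arguments for
bandlimited functions occur in \cite{McDon04,LLW21,Wel23}.

\begin{lemma}\label{ell}
Let $F\not\equiv0$ and $H$ be holomorphic on $\bC^*$, with
$\cM(e^t,F)\le Ce^{t^2/(4\gamma)}$. If $\psi=H/F$ satisfies
$\psi(qw)=\alpha\psi(w)$ with $|\alpha|=1$, then $\psi$ is constant.
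\end{lemma}
\begin{proof}
If $\psi$ had a pole $w_0$, then all points $q^{-j}w_0$ would be zeros of
$F$, and \eqref{jensen} would give $1/(4\gamma)\geq1/(2\gamma)$. So
$\psi$ is holomorphic on $\bC^*$, and $(q^n-\alpha)\psi_n=0$ shows that
$\psi_n=0$ for $n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Step 2 the even and the odd part of $Q$ both vanish. The even part
gives $A_n=-|b|^2q^{n-1}A_{n-1}$, and so
\begin{equation}\label{J}
A_n=A_0J_n,\qquad\text{where}\qquad J_n=(-|\mu|^2)^nq^{n^2/2}.
\end{equation}
Cauchy's estimate on $|w|=e^{\gamma n}$ and \eqref{growth} yield
$|A_n|\le Cq^{n^2/2}$ for all $n\in\bZ$. Since $|\mu|\neq1$, we must have
$A_0=0$. Hence $FF^*=HH^*$, and we may assume that $F,H\not\equiv0$.

It follows that $PP^*=\tilde P\tilde P^*$, while the odd part gives
$P+P^*=\tilde P+\tilde P^*$. Therefore $(\tilde P-P)(\tilde P-P^*)=0$, and
one of the two factors vanishes identically.

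If $\tilde P=P^*$, we substitute $H^*=FF^*/H$ and find that $\psi=H/F^*$
satisfies $\psi(qw)=(\bar b/b)\psi(w)$. By Lemma~\ref{ell}, $\psi$ is a
non-zero constant, which is impossible because $b\notin\bR$. So
$\tilde P=P$. The same substitution now shows that $\psi=H/F$ satisfies
$\psi(qw)=\psi(w)$. Thus $\psi$ is constant, and $|\psi|=1$ because
$FF^*=HH^*$.
\end{proof}

\section{Counter-Examples below Density Four}\label{below}

We prove Theorem~\ref{main}(b) under a weaker hypothesis. We assume that
$\Lambda$ is separated and that for some $d_0<4$
\begin{equation}\label{polya}
\#\Lambda\cap[x,y]\le d_0(y-x)+o(r)\quad\text{uniformly for }
-r\le x\le y\le r,
\end{equation}
as $r\to\infty$. This holds if $D^+(\Lambda)<4$. It also holds if
$\Lambda$ has an asymptotic density less than $4$ on each half-line.

We first construct real Laurent series $A,B$ for which the function
\eqref{Q} vanishes on $e^{\gamma\Lambda}$. Then we find complex sequences
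$u,v$ such that for all $n\in\bZ$
\begin{equation}\label{system}
\sum_{k+l=n}\Im(u_kv_l)=A_n,\qquad
\sum_{k+l=n}\Im\big((bq^k+\bar bq^l)u_kv_l\big)=B_n .
\end{equation}
The idea is to concentrate the matrix $(u_kv_l)$ on a staircase in
$\bZ^2$. Along a straight part of the staircase one entry dominates each
sum, and \eqref{system} amounts to two real linear equations for one
complex unknown. At a corner it becomes a factorization problem. Lattice
paths play a related role in the work of Eremenko and Gabrielov on
polynomials with a prescribed Wronskian \cite{EG02}.

In what follows, $c,C$ are positive constants that may change from line
to line.

\vspace{3mm}
\noindent\textbf{Step 1.} \emph{Enlarging $\Lambda$.}
We count points with multiplicity. After adding a sparse arithmetic
progression, $\Lambda$ has bounded gaps and satisfies \eqref{polya} with
some $d\in(0,4)$ in place of $d_0$. For integers $k\geq0$ let
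$$
N(k)=\#\Lambda\cap[0,k),\qquad
N'(k)=\max_{0\le j\le k}\lceil dj-N(j)\rceil .
$$
Then $0\le N'(k+1)-N'(k)\le4$ and $dk\le N(k)+N'(k)\le dk+o(k)$. We
insert $N'(k+1)-N'(k)$ points in $[k,k+1)$, and we treat the negative
half-line in the same way. From now on $\Lambda$ has bounded gaps, a
bounded number of points per unit interval, and asymptotic density $d$ on
both half-lines. The inequality $d<4$ will be used in the form
$$
\theta:=4\gamma/d>\gamma .
$$

\vspace{3mm}
\noindent\textbf{Step 2.} \emph{The right-hand side of \eqref{system}.}

\begin{lemma}\label{data}
There are non-zero holomorphic functions $A,B$ on $\bC^*$ with real
Laurent coefficients and the following properties.

(i) The function $Q$ in \eqref{Q} vanishes at $e^{\gamma\lambda}$ for all
$\lambda\in\Lambda$.

(ii) We have
\begin{equation}\label{Bprod}
B(w)=\prod_{n>0}(1-w/\rho_n)\prod_{n\le0}(1-\rho_n/w)
\end{equation}
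with real $\rho_n$. The numbers $t_n=\log|\rho_n|$ are non-decreasing,
$t_n=\theta n+o(n)$, and $c\le t_{n+1}-t_n\le C$ for large $|n|$.

(iii) Define $s_0=1$, $s_{n-1}/s_n=e^{t_n}$, $r_n=q^ne^{t_n}$, and
$s_n'=s_ne^{t_n/2}/(1+r_n)$. Then $|B_n|\le Cs_n$ and $|A_n|\le Cs_n'$.
\end{lemma}

\begin{proof}
Split the product
$$
Q_0(z)=\prod_{\lambda\geq0}(1-ze^{-\gamma\lambda})
\prod_{\lambda<0}(1-e^{\gamma\lambda}/z)=E^0(z^2)+zB^0(z^2)
$$
into its even and odd parts. We locate the zeros of $B^0$ as in the
Hermite--Biehler theorem. Comparing factors, we see that
$|Q_0(z)|<|Q_0(-z)|$ for $\Re z>0$, so all zeros of $B^0$ are negative. On
the imaginary axis $Q_0(ie^t)=|Q_0(ie^t)|e^{-i\Theta(t)}$ with
$$
\Theta(t)=\sum_{\lambda\geq0}\arctan e^{t-\gamma\lambda}
-\sum_{\lambda<0}\arctan e^{\gamma\lambda-t}
=\frac{\pi d}{2\gamma}\,t+o(t),
$$
and $\Theta'(t)=\sum_\lambda(2\cosh(t-\gamma\lambda))^{-1}$ lies between
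two positive constants. Hence the zeros of $B^0$ are simple, and they are
the points $-e^{2t}$ with $\Theta(t)\in\pi\bZ$.

Let $\ell\neq0$ be a real polynomial of degree at most one, to be chosen
below, and set $B=\ell B^0$, $E=\ell E^0$. The zeros $\rho_n$ of $B$ in
$\bC^*$, ordered by modulus, have the properties stated in (ii). For
every $p\in\bZ$ the product $\Pi$ on the right of \eqref{Bprod} can be
written as
\begin{equation}\label{recenter}
\Pi(w)=\pm s_pw^p\prod_{n>p}(1-w/\rho_n)\prod_{n\le p}(1-\rho_n/w).
\end{equation}
On the circles $\log|w|=(t_p+t_{p+1})/2$ with large $|p|$ this gives
$|\Pi(w)|\geq cs_p|w|^p\geq c$. The zero-free function $B/\Pi$ has the
form $w^me^{\Gamma(w)}$, and $\Re\Gamma\le C\log^2|w|$ on these circles.
By the Borel--Carath\'eodory inequality, applied at $0$ and at $\infty$,
$\Gamma$ is constant. In view of \eqref{recenter}, we obtain
\eqref{Bprod} after shifting the numbering of the zeros and multiplying
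$\ell$ by a real constant.

Formula \eqref{recenter} also shows that
$\cM(e^{t_n},B)\le Cs_ne^{nt_n}$, whence $|B_n|\le Cs_n$. To estimate
$E$, let $z=\sqrt r\,e^{i\pi/4}$. Since $\Lambda$ has bounded gaps,
$|Q_0(z)|\le(1-c)|Q_0(-z)|$. Since
$|1+xe^{\pm i\pi/4}|\geq(1+x)e^{-\min(x,1/x)}$ for $x>0$, we also have
$|Q_0(-z)|\geq c\,\cM(\sqrt r,Q_0)$. Together with
$\cM(r,\ell)\le\sqrt2\,|\ell(ir)|$ this yields
$\cM(r,E)\le C\sqrt r\,|B(ir)|$, and therefore
$$
|E_n|\le Cs_ne^{t_n/2}.
$$

Let $J_n$ be as in \eqref{J}. The numbers $x_n=s_ne^{t_n/2}/|J_n|$
satisfy
\begin{equation}\label{rn}
x_{n-1}/x_n\asymp r_n=e^{(\theta-\gamma)n+o(n)} .
\end{equation}
So the series $\sum_nE_n/J_n$ converges absolutely. Its sum is a real
linear functional of $\ell$, and we choose $\ell\neq0$ so that the sum is
zero. Now define
$$
A_n=J_n\sum_{m\le n}E_m/J_m=-J_n\sum_{m>n}E_m/J_m .
$$
By \eqref{rn}, the first sum is $\cO(x_n)$ for $n\le0$ and the second is
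$\cO(x_{n+1})$ for $n>0$. Thus $|A_n|\le Cs_n'$. Finally
$A_n+|b|^2q^{n-1}A_{n-1}=E_n$, so that $A\not\equiv0$ and
$Q(z)=\ell(z^2)Q_0(z)$.
\end{proof}

We fix $A$, $B$, and $(t_n)$, and note that
\begin{equation}\label{tsep}
t_n-t_m\geq c(n-m)-C\qquad\text{for }n\geq m .
\end{equation}
A positive sequence $\omega$ is called a \emph{$K$-weight} if
$|\log(\omega_{n-1}/\omega_n)-t_n|\le K$ for all $n$. We write
$\|\eta\|_\omega=\sup_n|\eta_n|/\omega_n$, and $\ell^\infty_\omega$ for the
corresponding Banach space. Both $s$ and $s'$ are $K$-weights for some
$K$. By \eqref{tsep}, every $K$-weight satisfies
\begin{equation}\label{maxterm}
\omega_{n+j}\,e^{jt_n}\le C\omega_ne^{-cj^2}\qquad(n,j\in\bZ).
\end{equation}

\vspace{3mm}
\noindent\textbf{Step 3.} \emph{Staircases.}
A \emph{staircase} is a sequence $(k_n,l_n)_{n\in\bZ}$ in $\bZ^2$ with
$k_n+l_n=n$ and with both coordinates non-decreasing. The move from $n-1$
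to $n$ is called step $n$. It is a $k$-step or an $l$-step, according to
the coordinate that increases. The \emph{height} is $\Delta_n=l_n-k_n$.
An index $p$ is a \emph{corner} if steps $p$ and $p+1$ are of different
types. It is then either a \emph{peak} or a \emph{valley} of the height.

Consider a staircase with at least one corner, and a complex sequence
$\xi$ that does not vanish at the corners. Proceeding step by step from a
corner, we can solve
$$
u_{k_n}v_{l_n}=\xi_n\qquad(n\in\bZ),
$$
because we only divide by factors that occur at a corner. The products
$X_{kl}=u_kv_l$ are uniquely determined by $\xi$. Here and below $k$ and
$l$ range over the values of $(k_n)$ and $(l_n)$. The \emph{span} of
$(k,l)$ is
$$
\operatorname{sp}(k,l)=\min\{|m-m'|:k_m=k,\ l_{m'}=l\}.
$$
It is zero exactly on the staircase. If it is positive, then both $k+l$
and at least one corner lie strictly between the minimizers $m$ and $m'$.

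\begin{lemma}\label{off}
Given $K,K_1\geq1$, there are $L_0,c,C$ with the following property.
Suppose that distinct corners are at least $L_0$ apart, that $\omega$ is
a $K$-weight, that $\|\xi\|_\omega\le K_1$, and that
$|\xi_p|\geq\omega_p/K_1$ at all corners. Then for $k+l=n$
\begin{equation}\label{offest}
|X_{kl}|\le C\omega_n\exp\big(-c(k-k_n)^2-c\operatorname{sp}(k,l)\big).
\end{equation}
\end{lemma}
\begin{proof}
Choose positive $\alpha_k,\beta_l$ with
$\alpha_{k_n}\beta_{l_n}=\omega_n$. By symmetry we may assume that
$j=k-k_n>0$. Let $m'<n<m$ realize the span. There are $j$ $k$-steps
$\nu_1<\dots<\nu_j=m$ in $(n,m]$, and $j$ $l$-steps
$\nu_1'>\dots>\nu_j'=m'+1$ in $(m',n]$. Since
$\nu_\iota-\nu_\iota'\geq2\iota-1$, \eqref{tsep} gives
\begin{align*}
\frac{\alpha_k\beta_l}{\omega_n}
&\le\prod_{\iota=1}^j\exp\big(2K-t_{\nu_\iota}+t_{\nu_\iota'}\big)\\
&\le\exp\big(Cj-c(j-1)^2-c(m-m'-1)\big).
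\end{align*}
Next, for arbitrary $m,m'$ let
$Z(m,m')=u_{k_m}v_{l_{m'}}/(\alpha_{k_m}\beta_{l_{m'}})$. If no corner
lies strictly between $m$ and $m'$, then $Z(m,m')$ equals
$\xi_m/\omega_m$ or $\xi_{m'}/\omega_{m'}$. For every corner $p$ we have
$Z(m,m')=Z(m,p)Z(p,m')/Z(p,p)$. By induction on the number $N$ of corners
strictly between $m$ and $m'$,
\begin{equation}\label{drift}
|Z(m,m')|\le K_1^{2N+1}\le K_1^{3+2|m-m'|/L_0}.
\end{equation}
For large $L_0$ the two estimates combine to \eqref{offest}.
\end{proof}

We multiply the second equation in \eqref{system} by $q^{-k_n}$. The
system then reads $\Phi_n(\xi)=y_n$, where $y_n=(A_n,q^{-k_n}B_n)$ and
\begin{align}
\Phi_n(\xi)&=\Psi_n(\xi)+\Big(0,\sum_{k+l=n}q^{l-k_n}\Im(\bar bX_{kl})\Big),
\label{Phi}\\
\Psi_n(\xi)&=\sum_{k+l=n}\big(\Im X_{kl},\,q^{k-k_n}\Im(bX_{kl})\big).
\label{Psi}
\end{align}
The term of span zero in \eqref{Psi} is $T\xi_n$, where
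$T\zeta=(\Im\zeta,\Im(b\zeta))$. Since $b\notin\bR$, the real-linear map
$T:\bC\to\bR^2$ is invertible.

\vspace{3mm}
\noindent\textbf{Step 4.} \emph{A single corner.}
Suppose that $p$ is the only corner of the staircase. For a sequence
$\eta$ with $\eta_p\neq0$ set $(S\eta)_n=q^{k_n}\eta_n$ and
\begin{equation}\label{G}
G(\eta)_n=\eta_n+\frac1{\eta_p}
\sum_{\substack{m'<p<m\\ m+m'=n+p}}\eta_m\eta_{m'} .
\end{equation}
Both for a peak and for a valley, \eqref{Psi} becomes
\begin{equation}\label{PsiG}
\Psi(\eta)=\big(\Im G(\eta),\ S^{-1}\Im(b\,G(S\eta))\big).
\end{equation}
The map $G$ is a product in disguise. With the one-sided series
$$
\eta^+(w)=\sum_{j\geq0}\eta_{p+j}(e^{t_p}w)^j,\qquad
\eta^-(w)=\sum_{j\le0}\eta_{p+j}(e^{t_p}w)^j
$$
we have
\begin{equation}\label{Gprod}
\sum_{j\in\bZ}G(\eta)_{p+j}(e^{t_p}w)^j=\eta^+(w)\,\eta^-(w)/\eta_p .
\end{equation}
We call $\eta$ \emph{$K$-split for $\omega$} if $\|\eta\|_\omega\le K$
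and if there is $r\in[1/K,K]$ such that $|\eta^+|\geq\omega_p/K$ on
$|w|\le r$ and $|\eta^-|\geq\omega_p/K$ on $|w|\geq r$.

\begin{lemma}[Corner lemma]\label{corner}
For every $K\geq1$ there are $\delta>0$ and $K_1$ such that the
following holds for every staircase with a single corner $p$. Let
$\omega$ be a $K$-weight and let $\zeta\in\bC$, $1/K\le|\zeta|\le K$. Let
$\eta^\circ$ be a real sequence such that $\eta^\circ$ is $K$-split for
$\omega$ and $S\eta^\circ$ is $K$-split for $S\omega$. Then for every
$\bR^2$-valued sequence $\tau$ with $\|\tau\|_\omega\le\delta$ the
equation
$$
\Psi(\eta)=\Psi(\zeta\eta^\circ)+\tau
$$
has a solution $\eta\in\ell^\infty_\omega$ that depends continuously on
$\tau$ and satisfies $\|\eta\|_\omega\le K_1$ and
$|\eta_p|\geq\omega_p/K_1$.
\end{lemma}

The proof is given in Section~\ref{cornerproof}. We apply the lemma in
two situations.

\emph{Outer corners.} Call $p$ \emph{wide} if
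$t_{p+1}-t_p\geq(\theta+\gamma)/2$. Let $|p|$ be large, and let $p$ be a
valley or a wide peak. Write \eqref{recenter} as $B=\pm s_pw^pP_+P_-$,
where $P_+$ is the product over $n>p$. Let $\chi$ be the coefficient
sequence of $\pm s_pw^p(P_++P_--1)$. Then
$\chi^\pm(w)=\chi_pP_\pm(e^{t_p}w)$, and $G(\chi)_n=B_n$ by
\eqref{Gprod}. Cauchy's estimate for $P_\pm$ on $|w|=e^{t_n}$ gives
$|\chi_n|\le Cs_n$, uniformly in $p$. We take
$$
\eta^\circ=S^{-1}\chi,\qquad\omega=S^{-1}s,\qquad\zeta=1/\Im b .
$$
The zeros of $\chi^-$ lie in $|w|\le1$, and those of $\chi^+$ lie in
$|w|\geq e^{t_{p+1}-t_p}$. The passage from $\chi$ to $\eta^\circ$
multiplies the zeros of one of the two series by $q$, namely those of
$\chi^+$ at a peak and those of $\chi^-$ at a valley. Since peaks are
wide, in all cases a fixed annulus $1<|w|<e^c$ separates the two sets of
zeros. By the product formulas and \eqref{tsep}, the hypotheses of
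Lemma~\ref{corner} hold with $r=e^{c/2}$ and with $K$ independent of $p$
and $k_p$. By \eqref{PsiG},
\begin{equation}\label{outer}
\Psi_n(\zeta\eta^\circ)=(0,q^{-k_n}B_n).
\end{equation}

\emph{The central peak.} Fix a circle $|w|=R_0$ on which $A$ has no
zeros, and let $p_0$ be the winding number of $A$ on it. Splitting the
Laurent series of $\log(w^{-p_0}A)$ gives the Wiener--Hopf factorization
$A=w^{p_0}P_+P_-$. Here $P_+$ is holomorphic and zero-free on
$|w|\le R_0$, $P_-$ is holomorphic and zero-free on $|w|\geq R_0$, and
$P_-(\infty)=1$. The factors are unique, so they have real coefficients,
and the factorization continues both of them to $\bC^*$.

Let $p_0$ be a peak, and let $\eta^\circ$ be the coefficient sequence of
$w^{p_0}\big(P_++P_+(0)(P_--1)\big)$. Then $G(\eta^\circ)_n=A_n$. We have
$|w^{p_0}P_+|\le C|A|$ outside the circle and $|w^{p_0}P_-|\le C|A|$
inside. Moreover $\cM(e^{t_n},A)\le Cs_n'e^{nt_n}$ by \eqref{maxterm}.
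Cauchy's estimate thus gives $|\eta_n^\circ|\le Cs_n'$. Up to the
constant $q^{k_{p_0}}$, the operator $S$ only replaces $P_+(w)$ by
$P_+(qw)$, which is again zero-free on $|w|\le R_0$. So
Lemma~\ref{corner} applies with $\omega=s'$, $\zeta=\bar b/\Im\bar b$,
and $K$ independent of $k_{p_0}$. Here
\begin{equation}\label{central}
\Psi_n(\zeta\eta^\circ)=(A_n,0).
\end{equation}

We fix $\delta$ and $K_1$ that work in both situations.

\vspace{3mm}
\noindent\textbf{Step 5.} \emph{The choice of the staircase.}
For a given staircase let
$$
\sigma_n=\max(s_n',q^{-k_n}s_n),\qquad
\kappa_n=\frac{s_n'}{q^{-k_n}s_n}
=e^{\gamma\Delta_n/2}\frac{\sqrt{r_n}}{1+r_n}\,.
$$
Then $\sigma$ is a $K$-weight and $|y_n|\le C\sigma_n$, with constants
that do not depend on the staircase. The right-hand side of \eqref{outer}
is a good approximation of $y_n$ where $\kappa_n$ is small, and that of
\eqref{central} where $\kappa_n$ is large.

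Let integers $R\geq1$, $L>2R$ and a number $\varepsilon\in(0,1)$ be
given, and write $W_p=\{n:|n-p|\le R\}$. We put a peak of height
$\Delta_*\geq2L$, $\Delta_*\equiv p_0\pmod 2$, at $p_0$, and we descend
on both sides to height $L$. Continuing outwards on each side, we repeat
the following move: ascend for at least $L$ steps, stop at the first wide
index, and descend to height $L$ again. In this staircase
$\Delta_n\geq L$, and distinct corners are at least $L$ apart. In
particular the windows $W_p$ of the corners are disjoint.

Since $t_n=\theta n+o(n)$ and $\theta>(\theta+\gamma)/2$, the distance
from $n$ to the next wide index in either direction is $o(|n|)$.
Consequently
\begin{equation}\label{height}
\Delta_n\le2L+o(|n|)\qquad\text{for }|n-p_0|\geq\Delta_*-2L,
\end{equation}
uniformly in $\Delta_*$. This range contains the windows of all corners
other than $p_0$. By \eqref{rn}, we can therefore fix $\Delta_*$ so large
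that all these corners are outer corners in the sense of Step~4 and
\begin{equation}\label{regime}
\kappa_n\geq1/\varepsilon\ \text{ on }W_{p_0},\qquad
\kappa_n\le\varepsilon\ \text{ on }W_p\text{ for all corners }p\neq p_0 .
\end{equation}

To each corner $p$ we attach the staircase with the single corner $p$
that agrees with the given one on $W_p$. Denote its map \eqref{Psi} by
$\Psi^p$, its weight from Step~4 by $\omega^p$, the right-hand side of
\eqref{outer} or \eqref{central} by $y^p$, and the solution given by
Lemma~\ref{corner} by $\eta^p(\tau)$. Then \eqref{regime} implies
\begin{equation}\label{match}
\omega^p_n=\sigma_n\quad\text{and}\quad
|y_n^p-y_n|\le C\varepsilon\sigma_n\qquad\text{for }n\in W_p .
\end{equation}

\vspace{3mm}
\noindent\textbf{Step 6.} \emph{Gluing.}
The set $\mathcal K=\{\tau\in(\bR^2)^{\bZ}:|\tau_n|\le\delta\sigma_n
\text{ for all }n\}$ is convex, and it is compact in the product
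topology. For $\tau\in\mathcal K$ define $\xi=\xi(\tau)$ by
$$
\xi_n=\begin{cases}
\eta^p(1_{W_p}\tau)_n&\text{if $n\in W_p$ for a corner $p$,}\\
T^{-1}(y_n+\tau_n)&\text{otherwise.}
\end{cases}
$$
Then $\|\xi\|_\sigma\le C$, and $|\xi_p|\geq\sigma_p/K_1$ at all corners.
Thus Lemma~\ref{off} applies as soon as $L\geq L_0$. We claim that
\begin{equation}\label{claim}
|\Phi_n(\xi)-y_n-\tau_n|\le C\big(q^L+e^{-cR}+\varepsilon\big)\sigma_n
\qquad(n\in\bZ),
\end{equation}
where $L_0,c,C$ are independent of $R,L,\varepsilon$, and $\tau$.

Indeed, $l-k_n=\Delta_n-(k-k_n)$ for $k+l=n$, so by \eqref{offest} the
last sum in \eqref{Phi} is $\cO(q^L\sigma_n)$. Likewise, the terms of
span greater than $R$ contribute $\cO(e^{-cR}\sigma_n)$ to \eqref{Psi}.
If a term has span in $(0,R]$, then $n$ and the two minimizers lie in one
window $W_p$. So if $n$ belongs to no window, the only remaining term is
$T\xi_n=y_n+\tau_n$. If $n\in W_p$, the remaining terms are exactly the
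terms of span at most $R$ in
$$
\Psi_n^p\big(\eta^p(1_{W_p}\tau)\big)=y_n^p+\tau_n .
$$
The other terms of this sum contribute $\cO(e^{-cR}\omega_n^p)$, by
Lemma~\ref{off} for the staircase with one corner. Now \eqref{claim}
follows from \eqref{match}.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Choose $R$, $L>\max(2R,L_0)$, and $\varepsilon$ so that the right-hand
side of \eqref{claim} is at most $\delta\sigma_n$. Then
$$
\tau\mapsto\tau+y-\Phi(\xi(\tau))
$$
maps $\mathcal K$ into itself. Each $X_{kl}$ is a continuous function of
finitely many coordinates of $\tau$, and by \eqref{offest} the series
for $\Phi_n$ converges uniformly on $\mathcal K$. So the map is
continuous, and by the Schauder--Tychonoff theorem it has a fixed point.
At the fixed point $\Phi(\xi)=y$, and the associated sequences
$(u_k)_{k\in\bZ}$, $(v_l)_{l\in\bZ}$ solve \eqref{system}.

To estimate them, write $\sigma_n=\alpha_{k_n}\beta_{l_n}$ with positive
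factors. By \eqref{height}, the $k$-step that reaches the value $k$ has
index $2k+o(k)$. Hence $\log(\alpha_{k-1}/\alpha_k)=2\theta k+o(k)$ and
$\log\alpha_k=-\theta k^2+o(k^2)$. By \eqref{drift} with $m'=p_0$ we have
$|u_k|\le Ce^{C|k|}\alpha_k$. The same argument applies to $v$, so
$$
(|u_k|+|v_k|)\,q^{-k^2}\le e^{-(\theta-\gamma)k^2+o(k^2)} .
$$
Thus the coefficients of
$$
f_1=\sum_ku_kq^{-k^2}g(\cdot-k),\qquad
f_2=\sum_k\overline{v_k}\,q^{-k^2}g(\cdot-k)
$$
have Gaussian decay. Set $f=f_1+if_2$ and $h=f_1-if_2$. By \eqref{prod}
and \eqref{system},
$$
|f(x)|^2-|h(x)|^2=4\Im\big(f_1(x)\overline{f_2(x)}\big)
=4e^{-2\gamma x^2}Q(e^{\gamma x}).
$$
By Lemma~\ref{data} this function vanishes on $\Lambda$, but not
identically.
\end{proof}

\section{Other Generators and Stability}\label{other}

We use the following result of Heinosaari, Mazzarella, and Wolf
\cite{HMW13}: \emph{if the values of $N$ Hermitian forms determine every
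unit vector of $\bC^M$ up to a phase, then $N\geq4M-4-2\log_2M$.}

\begin{proof}[Proof of Theorem~\ref{univ}]
The functions with $M$-periodic coefficients form an $M$-dimensional
subspace $V_M$ of $V^\infty(g)$.

(a) Let $\Lambda$ have density $d<4$, and let $M$ be a multiple of its
period. On $V_M$ the samples $|f(\lambda)|^2$ amount to $dM$ Hermitian
forms. For large $M$ these are too few.

(b) Choose positive integers with $dM<N<4M-4-2\log_2M$, and let
$I_j=\frac MN[j,j+\frac12]$ for $j\in\bZ$. On $V_M$ the integrals
$\int_{I_j}|f|^2$ amount to $N$ Hermitian forms. So there are
$f,h\in V_M$, not equal up to a phase, such that $|f|^2-|h|^2$ has mean
zero on every $I_j$. This difference cannot vanish identically on any
$I_j$, because $I_j+M\bZ$ contains separated sets of arbitrarily large
density. Hence it takes both signs on every $I_j$.

Multiply the $k$-th coefficients of $f$ and $h$ by
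$(1+\epsilon|k|)^{-1}$ to obtain $f_\epsilon,h_\epsilon\in V^2(g)$. Then
$$
\big|(1+\epsilon|x|)f_\epsilon(x)-f(x)\big|
\le C\epsilon\sum_k|x-k|\,|g(x-k)|\le C\epsilon
$$
for all $x$, and likewise for $h$. Since $f$ and $h$ are periodic, for
small $\epsilon$ the function $|f_\epsilon|^2-|h_\epsilon|^2$ still takes
both signs on every $I_j$. One zero from each $I_j$ gives a separated set
of uniform density $N/M>d$ on which phase-retrieval fails.
\end{proof}

We return to the generator of Theorem~\ref{main}. Global stability is
impossible, since the relative phase of two distant bumps is almost
invisible; compare \cite{CCD16,AGr17}. We therefore say that
phase-retrieval on $\Lambda$ is \emph{locally stable} if for all
$\epsilon,R>0$ there is $\delta>0$ with the following property: whenever
$f,h\in V^\infty(g)$ have coefficients bounded by one and
$\big||f|-|h|\big|\le\delta$ on $\Lambda$, then
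$$
\min_{|\alpha|=1}\ \sup_{x\in I}|f(x)-\alpha h(x)|\le\epsilon
\qquad\text{for every interval $I$ of length $R$.}
$$

\begin{cor}\label{stable}
Let $g$ be as in Theorem~\ref{main} and let $\Lambda$ be separated. If
$D^-(\Lambda)>4$, then phase-retrieval on $\Lambda$ is locally stable. If
it is locally stable, then $D^-(\Lambda)\geq4$.
\end{cor}
\begin{proof}
We use Beurling's weak limits, as in \cite{GRS18}. The weak limits of
integer translates of $\Lambda$ form a compact metrizable space $\Omega$,
on which translation by one is a homeomorphism. Every
$\Lambda'\in\Omega$ is separated and satisfies
$D^-(\Lambda')\geq D^-(\Lambda)$.

Suppose that $D^-(\Lambda)>4$ and that stability fails for some
$\epsilon,R$. Take counter-examples with $\delta\to0$, and translate them
by integers so that $I\subseteq[0,R+1]$. Along a subsequence the
coefficients converge pointwise, the functions converge locally uniformly
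to some $f,h\in V^\infty(g)$, and the translates of $\Lambda$ converge to
some $\Lambda'\in\Omega$. Then $|f|=|h|$ on $\Lambda'$, but $f$ and $h$
are not equal up to a phase. This contradicts Theorem~\ref{main}(a).

Now let $D^-(\Lambda)<4$. The function
$\nu(\Lambda')=\sum_{\lambda\in\Lambda'}\max(0,1-|\lambda|)$ is
continuous on $\Omega$, and its sums along orbits count the points in an
interval up to a bounded error. Averaging the translates of $\Lambda$
over long intervals that realize $D^-(\Lambda)$, we obtain in the limit
an invariant probability measure on $\Omega$ for which $\nu$ has mean
$D^-(\Lambda)$. By Birkhoff's theorem some $\Lambda'\in\Omega$ has the
same asymptotic density $d\le D^-(\Lambda)<4$ on both half-lines. Thus
$\Lambda'$ satisfies \eqref{polya}, and Section~\ref{below} provides
$f,h$ with $|f|=|h|$ on $\Lambda'$ but not on $\bR$. We scale them so
that their coefficients are bounded by one. If $\Lambda-k_j\to\Lambda'$,
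then $\sup_{\Lambda-k_j}\big||f|-|h|\big|\to0$, because $f$ and $h$ are
continuous and vanish at infinity. The pairs $f(\cdot-k_j)$,
$h(\cdot-k_j)$ violate local stability.
\end{proof}

\noindent\textbf{Remarks.}
1. A complex generator need not admit any sufficient density condition.
For the chirp $g(x)=e^{-(1+i)x^2}$ the two functions
$g(\cdot-N)\pm ig(\cdot+N)$ have the same modulus on
$\frac{\pi}{4N}\bZ$, and $N$ is arbitrary. The half-integer shift in
Theorem~\ref{main} is what makes $|f|^2$ a single Laurent series in $z$
whose even and odd parts carry separate information.

2. We do not know whether Theorem~\ref{main}(b) has an analogue for every
generator in Theorem~\ref{univ}, that is, whether \emph{every} separated
set with $D^+(\Lambda)<4$ fails for $V^2(g)$.

\section{Proof of the Corner Lemma}\label{cornerproof}

We show that the derivative of $G$ at a split sequence is invertible, and
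then apply the inverse function theorem. All constants depend only on
$K$, $b$, $\gamma$, and the sequence $(t_n)$. The weight $S\omega$ is a
$(K+\gamma)$-weight, and $S$ is an isometry from $\ell^\infty_\omega$
onto $\ell^\infty_{S\omega}$. So parts (i) and (ii) below apply to both
weights.

\begin{proof}[Proof of Lemma~\ref{corner}]
(i) Lemma~\ref{off} with $\xi=\omega$ gives
\begin{equation}\label{bil}
\frac1{\omega_p}\sum_{\substack{m'<p<m\\ m+m'=n+p}}\omega_m\omega_{m'}
\le Ce^{-c|n-p|}\,\omega_n ,
\end{equation}
because each term has span $m-m'>|n-p|$. By \eqref{G}, the map $G$ is
therefore holomorphic on $\{\eta\in\ell^\infty_\omega:\eta_p\neq0\}$. Its
first and second derivatives are uniformly bounded wherever
$\|\eta\|_\omega$ and $\omega_p/|\eta_p|$ are bounded. At such a point,
\eqref{bil} shows that $Y=DG(\eta)\dot\eta$ satisfies
\begin{equation}\label{cpt}
|Y_n-\dot\eta_n|\le Ce^{-c|n-p|}\,\omega_n\|\dot\eta\|_\omega .
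\end{equation}
In particular, $DG(\eta)$ is a compact perturbation of the identity.

(ii) Let $\eta$ be $K$-split with radius $r$, and let
$Y=DG(\eta)\dot\eta$. Differentiating \eqref{Gprod} and dividing by its
right-hand side, we obtain on $|w|=r$
$$
\frac{\eta_p}{\eta^+\eta^-}\sum_{j\in\bZ}Y_{p+j}(e^{t_p}w)^j
=\frac{\dot\eta^+}{\eta^+}
+\Big(\frac{\dot\eta^-}{\eta^-}-\frac{\dot\eta_p}{\eta_p}\Big).
$$
By \eqref{maxterm} the left-hand side is bounded by $C\|Y\|_\omega$. The
first term on the right contains only non-negative powers of $w$, and the
second only negative powers. So they are orthogonal on the circle, and
each has $L^2$-norm at most $C\|Y\|_\omega$. The constant coefficient of
the first term is $\dot\eta_p/\eta_p$, which thus obeys the same bound.
Since $|\eta^\pm|\le C\omega_p$ on the circle, the $L^2$-norms of
$\dot\eta^\pm$ are at most $C\omega_p\|Y\|_\omega$.

The increments of $(t_n)$ are bounded, so
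$\omega_{p+j}e^{jt_p}\geq c_j\omega_p$ with $c_j>0$ independent of $p$.
Hence for every $n_0$
$$
|\dot\eta_n|\le C(n_0)\,\omega_n\|Y\|_\omega\qquad\text{for }|n-p|\le n_0 .
$$
For a sufficiently large fixed $n_0$, \eqref{cpt} gives
$$
|\dot\eta_n|\le\omega_n\big(\|Y\|_\omega+\tfrac12\|\dot\eta\|_\omega\big)
\qquad\text{for }|n-p|>n_0 .
$$
Together these imply $\|\dot\eta\|_\omega\le C\|Y\|_\omega$. By the
Fredholm alternative, $DG(\eta)$ is invertible, and the norm of its
inverse is at most $C$.

(iii) The map $G$ is homogeneous of degree one, so
$DG(\zeta\eta)=DG(\eta)$. Since $\eta^\circ$ is real, the complex-linear
operators $DG(\eta^\circ)$ and $DG(S\eta^\circ)$ commute with taking
imaginary parts. Therefore \eqref{PsiG} yields
$$
D\Psi(\zeta\eta^\circ)\dot\eta
=\Big(DG(\eta^\circ)\Im\dot\eta,\ \
S^{-1}DG(S\eta^\circ)S\,\Im(b\dot\eta)\Big).
$$
This is the coordinatewise isomorphism $T$, followed by two operators
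that are invertible by (ii). So $D\Psi(\zeta\eta^\circ)$ has a uniformly
bounded inverse. By (i), the second derivative of $\Psi$ is uniformly
bounded on the ball of radius $1/(2K^2)$ about $\zeta\eta^\circ$, and
$|\eta_p|\geq\omega_p/(2K^2)$ on this ball. The inverse function theorem
now gives a continuous local inverse with values in this ball, defined on
a ball of uniform radius $\delta$ about $\Psi(\zeta\eta^\circ)$. The
lemma follows with $K_1=2K^2$.
\end{proof}

\end{document}
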